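# The number of rings in the optimal input of the peak-constrained complex and vector Gaussian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity-achieving input of the $d$-dimensional Gaussian channel under the constraint $|X|\le A$ lies on finitely many concentric spheres. For $d\ge2$, the known bounds on their number were of orders $A$ and $A^2$. We prove that in every fixed dimension the number is asymptotic to $\frac{3}{8\pi}(\frac{3\pi}{2})^{1/3}A^{4/3}$. We also find the local density of the radii and the exact rate at which the optimal output density becomes flat.

## 1. Introduction

Let $Y=X+Z$, where $Z\sim N(0,I_d)$ and $|X|\le A$, and let $\mathcal C$ be the capacity in nats. The case $d=2$ is the complex Gaussian channel. The optimal input is rotation invariant and is supported on spheres of radii $\rho_1<\dots<\rho_K$. We determine the growth of $K=K_d(A)$.

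**Previous results for $d\ge2$.** Extending Smith's scalar theorem [2], Shamai and Bar-David [3] proved that $K$ is finite for $d=2$. Rassouli and Clerckx [4] treated general $d$. The best upper bound I know is $K=O(A^2)$, due to Dytso, Yagli, Poor and Shamai [5]. The best lower bound I know is the entropy bound of Favano, Ferrari, Magarini and Barletta [6], which grows at most linearly in $A$.

**Previous results for $d=1$.** The exponent $4/3$ was predicted in [7, 8]. Lower bounds of orders $A\sqrt{\log A}$ and $A^{4/3}$ appear in [9] and [10]. The recent preprints [11, 12] treat the large-amplitude counting law for the scalar channel, the latter by heat flow. I have seen only excerpts of [10–12]. I use no result from them and claim no novelty for $d=1$.

The following theorem is new for $d\ge2$. Put
$$\xi_*(r)=\Big(\frac{3\pi}{2}(A-r)\Big)^{1/3}.$$

**Theorem.** Fix $d\ge1$. As $A\to\infty$,
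$$K_d(A)\sim\frac1{2\pi}\int_0^A\xi_*(r)\,dr=\frac{3}{8\pi}\Big(\frac{3\pi}{2}\Big)^{1/3}A^{4/3}\approx0.2001\,A^{4/3}.$$
Moreover, uniformly for $A^{3/5}\le r\le A-A^{3/5}$:

1. The interval $[r,r+\xi_*(r)]$ contains $(1+o(1))\xi_*(r)^2/2\pi$ radii, and some radius lies within $(\pi+o(1))/\xi_*(r)$ of $r$.
2. The optimal output density $p_Y$ satisfies
$$\sup_{|y|\le r}\big|(2\pi e)^{d/2}e^{\mathcal C}p_Y(y)-1\big|=\exp\big(-(\tfrac12+o(1))\xi_*(r)^2\big).$$

Consequently, the empirical distribution of the numbers $\rho_j/A$ converges to the density $\frac43(1-s)^{1/3}$ on $[0,1]$.

**Method.** Fahs, Tchamkerten and Yousefi [1], following Smith, prove that the optimal input of an optical-fiber channel has finitely many rings. They reduce to the radius by symmetry, continue the optimality (KKT) function analytically, and play its zeros against two-sided growth bounds. We make that scheme quantitative. We find the exact exponential size of the KKT function in a complex strip and read off the density of its zeros.

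The upper estimate (§3) uses exponential weights in the manner of Agmon. The lower estimate (§5) compares the optimizer with a randomly shifted comb of slowly varying spacing. Such combs underlie the heuristic in [8]. Oscillation theory and complex zero counting were applied to this problem in [5].

## 2. Preliminaries

Constants $c,C>0$ depend only on $d$ and on explicitly fixed parameters. All $o(\cdot)$ terms refer to $A\to\infty$ and are uniform in the other variables.

Let $\varphi_t$ be the density of $N(0,tI_d)$, let $P_t$ be convolution with $\varphi_t$, and let $P=P_1$. Write $B_r=B(0,r)$ for the closed ball. We regard radial functions as functions of $r=|x|$, and write $1$ for Lebesgue measure.

The optimal law $\mu$ is unique, since output entropy is strictly concave and $P$ is injective. It is therefore invariant under orthogonal maps. Define
$$\nu=(2\pi e)^{d/2}e^{\mathcal C}\mu,\qquad f=P\nu,\qquad g=P\log f,$$
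$$u=\nu-1,\qquad u_t=P_tu,\qquad h=u_1=f-1.$$
The divergence of $N(x,I_d)$ from the output law is $\mathcal C-g(x)$. So the standard KKT condition [2–4] reads
$$g\ge0\ \text{ on }B_A,\qquad g=0\ \text{ on }\operatorname{supp}\nu.\tag{1}$$
In particular, $\nabla g=0$ at interior support points. For every Gaussian or compactly supported weight $m$, (1) gives
$$\int P(mu)\log f\,dy=\int mg\,du=-\int mg\,dx.\tag{2}$$
We also use two elementary Gaussian formulas:
$$|P_tv(x+iy)|\le e^{|y|^2/2t}P_t|v|(x),\tag{3}$$
$$P_t\big(\varphi_s(\cdot-z)u\big)(y)=\varphi_{s+t}(y-z)\,u_{st/(s+t)}\Big(\frac{sy+tz}{s+t}\Big).\tag{4}$$

**Lemma 1.**

(a) $\nu(B(x,1))\le C$ for all $x$. Hence, for $t\ge\frac12$, $u_t$ and each of its derivatives are bounded uniformly in $A$.

(b) $c\le f\le C$ on $B_A$. Everywhere, $|\log f(x)|\le C(1+(|x|-A)_+^2)$ and $|\nabla\log f(x)|\le A+|x|$.

(c) For $1\le D\le A$, at most $CD^2$ radii lie in $[A-D,A]$. In particular, $K=O(A^2)$.

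*Proof.* (a) For $x\in\operatorname{supp}\nu$ we have $f(y)\ge c\,\nu(B(x,2))e^{-(|y-x|+2)^2/2}$. Thus $0=g(x)\ge\log\nu(B(x,2))-C$.

(b) Jensen's inequality gives $g\le\log P_2\nu$, so $P_2\nu\ge1$ on $B_A$. With (a), this gives $\nu(B(x,C))\ge c$ for $x\in B_A$, and the bounds on $f$ follow. Also $\nabla\log f(x)=\mathbb E[X\mid Y=x]-x$.

(c) By (3) and (b), for $z\in\mathbb C$,
$$|g(ze_1)|\le Ce^{(\operatorname{Im}z)^2/2}\big(1+(|\operatorname{Re}z|-A)_+^2\big).\tag{5}$$
By (a), $g\le\log P_2\nu\le-1$ at radius $A+C$. Apply Jensen's formula on a disc of radius $2(D+C)$ centered there. ∎

**Lemma 2.** $h(x)\to0$ uniformly as $A-|x|\to\infty$.

*Proof.* Let $\mathcal E(R)=\int_{B(x,R)}h^2$, where $R\ge1$ and $B(x,3R)\subset B_A$. Take a smooth cutoff $m\ge0$ at scale $R$, equal to $1$ on $B(x,R)$ and supported in $B(x,2R)$. Taylor expansion of $m$ gives
$$P(mu)=mh+\sum_{1\le|\alpha|<N}(\partial^\alpha m)\,T_\alpha h+O(R^{-N}).$$
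Here $T_\alpha$ is a constant-coefficient differential operator of order at most $|\alpha|$. Outside $B(x,3R)$ we have $|P(mu)(y)|\le Ce^{-c|y-x|^2}$.

On $B(x,2R)$, Sobolev interpolation and Lemma 1(a) give, for $j<N$,
$$\|h\|_{H^j}\le C\big(R^{j/2}\|h\|_{L^2}+R^{(j-N+d)/2}\big).$$
By (1) and (2), $\int P(mu)\log f\le0$. On $B_A$ we have $h\log f\ge ch^2$ and $|\log f|\le C|h|$. For large fixed $N$, it follows that
$$\mathcal E(R)\le CR^{-1/2}\mathcal E(2R)+C/R.$$
Iterate $2d+2$ times and use $\mathcal E(R)\le CR^d$. This gives $\mathcal E(R)\le C/R$ for $R=c(A-|x|)$. Since $h$ is uniformly Lipschitz, the lemma follows. ∎

## 3. The output is very flat

**Proposition 3.** If $D=A-|x_*|\ge A^{1/2}$, then
$$|h(x_*)|\le\exp\big(-(\tfrac12-o(1))\xi_*(|x_*|)^2\big).$$

*Proof.* Fix $0<\kappa<3\pi/2$ and $0<\delta<1$. Put $\tau=1-1/D$, $w=u_\tau$, and
$$\Lambda(x)=\tfrac12\Big[\kappa\big(D-\sqrt{|x-x_*|^2+\delta^2D^2}\big)_+\Big]^{2/3}.$$
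We claim that $|w|e^\Lambda\le e^{\delta D^{2/3}}$ everywhere for large $A$. Since $h=P_{1/D}w$ and $\Lambda$ is uniformly Hölder continuous, the proposition then follows by letting $\kappa\uparrow3\pi/2$ and $\delta\downarrow0$.

Suppose the claim fails. Translate a maximum point of $|w|e^\Lambda$ to the origin. As $w$ is bounded, $\Lambda(0)\ge\delta D^{2/3}/2$. So for some $c_0>0$, the ball $|y|\le2c_0D$ lies inside the constraint ball, and $\nabla^2\Lambda=O(D^{-4/3})$ on it. Set
$$\varepsilon=|w(0)|,\qquad \xi=\sqrt{2\Lambda(0)}\asymp D^{1/3},\qquad a=2\nabla\Lambda(0).$$
Then
$$|a|\xi\le2\kappa/3<\pi,\qquad \varepsilon\ge e^{\delta D^{2/3}-\xi^2/2},\qquad |w(y)|\le\varepsilon e^{-a\cdot y/2+CD^{-4/3}|y|^2}.\tag{6}$$
For $|y|\le c_0D$, the last bound follows from maximality and Taylor's formula. For other $y$, it follows from maximality, $\Lambda=O(D^{2/3})$ and $a=O(D^{-1/3})$.

*Step 1: frequency localization.* Let $W(y)=\exp(a\cdot y/2-|y|^2/4D)$ and $U=Ww$. Write $\|\cdot\|$ for the $L^2$ norm. By (6), $|U(y)|\le\varepsilon e^{-|y|^2/5D}$.

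As a function of $y$, $W(y)\varphi_\tau(y-x)$ is a multiple of a Gaussian density with variance at least $1-2/D$. Also $\int W\,P_\tau|u|\le e^{CD^{1/3}}$. Hence
$$|\widehat U(k)|\le\exp\big(CD^{1/3}-(1-2/D)|k|^2/2\big).$$
By (6), the part of $U$ with frequencies $|k|>\xi$ has each fixed Sobolev norm $O(\varepsilon e^{-\delta D^{2/3}/2})$. Since $|U(0)|=\varepsilon$, we obtain
$$\varepsilon\le C\xi^{d/2}\|U\|,\qquad \|\nabla^jU\|\le C\xi^j\|U\|\quad(j=1,2).\tag{7}$$

*Step 2: a positive integral.* Choose $\beta>0$ such that $t\sin t+\beta\cos t\ge c$ for $|t|\le2\kappa/3$. This is possible because $2\kappa/3<\pi$. Define
$$J=\int W(y)^2\,w(\tau y+a)\,(a\cdot\nabla+\beta)\log f(y)\,dy.$$

The region $|y|>c_0D$ contributes $O(e^{-cD})$, by Lemma 1. On $|y|\le c_0D$, (6) and $h=P_{1/D}w$ show that each of $W\,w(\tau\cdot+a)$, $W\log f$ and $W\nabla\log f$ is $O(\sqrt D\,\varepsilon e^{-|y|^2/6D})$. By (7), the complement of $\Omega=\{|y|\le D^{3/5}\}$ therefore contributes $o(\|U\|^2)$.

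In $L^2(\Omega)$, with errors $o(\|U\|)$,
$$W\,w(\tau\cdot+a)\approx U(\cdot+a),\qquad Wh\approx U,\qquad W\,a\cdot\nabla h\approx a\cdot\nabla U.\tag{8}$$
To see this, note that for $y\in\Omega$,
$$W(y)/W(y+z)=\exp\big(O(D^{-1/3}|z|)+|z|^2/4D\big).$$
The first relation follows from (7), because $\tau y+a$ differs from $y+a$ by at most $D^{-2/5}=o(1/\xi)$. For the second, write
$$Wh(y)=\int\varphi_{1/D}(z)\frac{W(y)}{W(y+z)}U(y+z)\,dz,$$
and use Minkowski's inequality, (7) and $D^{-1/2}=o(1/\xi)$. The third follows in the same way, since $\|W\,a\cdot\nabla w-a\cdot\nabla U\|=o(\|U\|)$.

By Lemma 2, $\log f=(1+o(1))h$ and $a\cdot\nabla\log f=(1+o(1))\,a\cdot\nabla h$ on $\Omega$. Thus (8) and Plancherel's theorem give
$$J=(2\pi)^{-d}\int\big[(a\cdot k)\sin(a\cdot k)+\beta\cos(a\cdot k)\big]|\widehat U(k)|^2dk+o(\|U\|^2).$$
By Step 1 and (6), $J\ge c\|U\|^2\ge e^{-CD^{2/3}}$.

*Step 3: optimality contradicts this.* Let $m(x)=\tau^{-d/2}\exp(|x|^2/2-|x-a|^2/2\tau)$. Completing the square gives
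$$m(x)\varphi_1(y-x)=W(y)^2\varphi_\tau(\tau y+a-x).$$
Therefore
$$J=\int m\,(a\cdot\nabla g+\beta g)\,du=\int m\,a\cdot\nabla g\,d\nu-\int mg\,(\beta-a\cdot\nabla\log m)\,dx.$$
On $|x|\le c_0D$, we have $g\ge0$, $\nabla g=0$ on the support, and $a\cdot\nabla\log m=a\cdot(a-x/D)/\tau=o(1)$. The remaining region contributes $O(e^{-cD})$. So $J\le Ce^{-cD}$, a contradiction. ∎

## 4. Consequences of flatness

Put $\gamma=1/\log A$.

**Lemma 4.** Let $A^{1/2}\le D\le A$ and $\zeta\asymp D^{1/3}$. Suppose that $B(x_0,D^{1/2})\subset B_A$ and that $|h|\le e^{-\zeta^2/2+o(\zeta^2)}$ on this ball. Then:

(a) $|u_t(x_0)|\le e^{-t\zeta^2/2+o(\zeta^2)}$ for $\gamma\le t\le2$.

(b) $|g(x_0+iy)|\le\exp\big(-\zeta^2+\max(\zeta|y|,|y|^2/2)+o(\zeta^2)\big)$ for $y\in\mathbb R^d$.

(c) If $|x_0|\ge A^{1/2}$, some radius lies within $(\pi+o(1))/\zeta$ of $|x_0|$.

*Proof.* At each step we shrink the ball by $D^{1/2}/20$. The Gaussian tails discarded are $O(e^{-c\gamma^3D})$, smaller than any $e^{-C\zeta^2}$.

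(a) We first prove an interpolation statement. Let $T\in\{1,2\}$, and suppose $u_T$ has $L^1$ norm at most $e^{-T\zeta^2/2+o(\zeta^2)}$ on each unit ball within distance $D^{1/2}/20$ of $x$. Consider complex times in the rectangle
$$\gamma\le\operatorname{Re}t\le T+\gamma,\qquad|\operatorname{Im}t|\le1/\gamma.$$
There $u_t(x)$ is analytic and, by Lemma 1(a), bounded by $\gamma^{-C}$. On the right side of the rectangle, $u_t(x)=P_{t-T}u_T(x)$ is at most $e^{-T\zeta^2/2+o(\zeta^2)}$ in modulus. Hence
$$u_t(x)\exp(\zeta^2t/2+\gamma\zeta^2t^2)$$
is bounded by $e^{o(\zeta^2)}$ on all four sides. The maximum principle gives the bound in (a) at $x$, for $\gamma\le t\le T$.

Apply this with $T=1$. Next use (2) and (4) with $m=\varphi_s(\cdot-z)$ and $s=\log A$. Since $s/(s+1)=1-o(1)$, they give $|P_sg(z)|\le e^{-\zeta^2+o(\zeta^2)}$. As $g\ge0$ on $B_A$, the same bound holds for the $L^1$ norm of $g$ on unit balls. Moreover,
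$$g-u_2=P(\log f-h),\qquad P|\log f-h|\le e^{-\zeta^2+o(\zeta^2)}.\tag{9}$$
So the interpolation statement applies with $T=2$. This proves (a) on $B(x_0,D^{1/2}/2)$.

(b) For $|y|\le2\zeta$, apply (3) to $u_2=P_su_{2-s}$, where $s$ is the point of $[\gamma,2-\gamma]$ nearest to $|y|/\zeta$. This gives
$$|u_2(x_0+iy)|\le e^{-\zeta^2+\zeta|y|+o(\zeta^2)}.$$
For $|y|\ge2\zeta$, (3) gives $|u_2(x_0+iy)|\le Ce^{|y|^2/4}\le Ce^{|y|^2/2-\zeta^2}$. Finally, bound $g-u_2$ by (3) and (9).

(c) Rotate so that $x_0=re_1$. Fix a small $\delta>0$, and put $\xi=(1-\delta)\zeta$ and $s=\log A$. For $|k|\le\xi$, (3) gives
$$\Big|\int e^{ik\cdot(x-x_0)}\varphi_s(x-x_0)\,du\Big|=e^{-s|k|^2/2}|u_s(x_0+isk)|\le e^{\frac{s|k|^2}{2(s-1)}}P_{s-1}|h|(x_0)\le e^{-c\zeta^2}.$$

Use the classical band-limited test function
$$\psi(t)=\big((\pi+\delta)^2-t^2\big)\frac{\cos^2(t/2)}{(\pi^2-t^2)^2}.$$
It is integrable, its spectrum lies in $[-1,1]$, and $\psi\le0$ for $|t|\ge\pi+\delta$. Poisson summation over the odd multiples of $\pi$ gives $\int\psi=4\pi\psi(\pi)>0$.

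Let $\Psi(x)=\psi(\xi(x_1-r))\varphi_s(x-x_0)$. Then $\int\Psi\,du=O(e^{-c\zeta^2})$, while $\int\Psi\,dx\ge c/(\xi\sqrt s)$. Thus $\int\Psi\,d\nu\ge1/A$.

The region $|x-x_0|>\log^2A$ contributes $o(1/A)$. So some support point with $|x-x_0|\le\log^2A$ satisfies $|x_1-r|\le(\pi+\delta)/\xi$. At that point, $|x|-x_1=O(\log^4A/r)=o(1/\zeta)$. Let $\delta\downarrow0$. ∎

## 5. The output is no flatter

We use Sturm's theorem in the following form (see [13]). Let $v$ be continuous on $[r',r'']\times[0,1]$, with $r'>0$. Suppose it solves
$$v_t=\tfrac12v_{rr}+\frac{d-1}{2r}v_r\qquad(t>0)$$
and is positive at $r'$ and $r''$ at all times. Then $v(\cdot,1)$ has no more sign changes than $v(\cdot,0)$.

**Proposition 5.** Fix $\delta>0$. For large $A$ and $A^{3/5}\le r_0\le A-A^{3/5}$,
$$\sup_{B_{r_0}}|h|\ge e^{-\zeta^2/2},\qquad\text{where }\zeta=(1+\delta)\xi_*(r_0).$$

*Proof.* Suppose not. Put
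$$D=A-r_0,\qquad\ell=D^{1/2},\qquad b=D^{11/20},\qquad r_c=r_0-2b.$$
Then $b=o(r_0)$, and Lemma 4 applies throughout $B_{r_0-\ell}$. Call an error *negligible* if it is $O(e^{-cD})$.

### Step 1: a comb of slowly varying spacing

Choose $\kappa>3\pi/2$ and $\beta>0$ with $\kappa(1+3\beta)<(1+\delta)^3\,3\pi/2$. On $I=[r_c-8b,\,A+2\beta D]$, define $\xi$ and a phase $\theta$ by
$$p(s)=\tfrac12\big(s+\sqrt{s^2+\ell^2}\big),\qquad \xi(r)^3=\kappa\big((1+3\beta)D-p(r-r_c)\big),\qquad\theta'=\xi.$$
Then
$$cD^{1/3}\le\xi\le(1-c)\zeta,\qquad-2\xi^2\xi'=\tfrac{2\kappa}3\,p'(r-r_c).\tag{10}$$
The function $p'$ is increasing. It is $o(1)$ for $s\le-b/2$ and $1-o(1)$ for $s\ge b/2$.

Let $R=R(r)=\ell+|r-r_c|$. Then $\xi=o(R)$ and $R\le\min(r,CD)$. On the disc of radius $cR$ about $r$, the function $\xi$ is analytic, with
$$|\xi|\asymp D^{1/3},\qquad\xi'=O(|\xi|^{-2}),\qquad\xi''=O(|\xi|^{-2}/R).$$

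For $\omega\in[0,2\pi)$, let $n_\omega$ be Lebesgue measure on $\{|x|\notin I\}$ and
$$2\pi\sum_{j\in\mathbb Z}\delta_0\big(\theta(|x|)+\omega-2\pi j\big)\,dx\quad\text{on }\{|x|\in I\}.$$
Call the radii where $\theta+\omega\in2\pi\mathbb Z$ the *teeth*. Let $r_1$ be the first tooth after $r_c-5b$, and put $E_t=P_t(e^{i\theta}\mathbf 1_I)$.

We claim the following for $r\in[r_c-7b,A+\beta D]$. For $0<t\le2$ and each fixed $j\ge0$,
$$E_t=\exp\big(i\theta-\tfrac t2\xi^2-\tfrac i2t^2\xi^2\xi'+\epsilon_t\big),\qquad \partial_r^j\epsilon_t=O(\xi R^{-1-j}).\tag{11}$$
For $\xi^{-2}\le t\le1$,
$$P_tn_\omega=1+2\operatorname{Re}(e^{i\omega}E_t)+O(e^{-1.4\,t\xi^2}).\tag{12}$$
For $0<t\le1$,
$$P_tn_\omega(r_1)\ge1+e^{-t\xi(r_1)^2/2}.\tag{13}$$

*Proof of (11).* On radial functions, $P_t$ has kernel $(2\pi t)^{-1/2}e^{-(s-r)^2/2t}k_t(r,s)$ with respect to $ds$, where
$$k_t(r,s)=(s/r)^{(d-1)/2}\sqrt{2\pi rs/t}\;e^{-rs/t}I_{d/2-1}(rs/t).$$
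The standard asymptotics of the modified Bessel function give $k_t=1+O((1+|s-r|)/|r|)$. This holds also for complex $r,s$ in the discs above.

Fix a real center, and let $r$ range over the complex disc of radius $c'R$ about it, with $c'$ small. Restrict the integral to $s$ within $10c'R$ of the center. Then move the contour to $s=r+it\xi(r)+x$, with $x$ real. The discarded part, bounded using (3), and the vertical sides contribute $O(e^{-cR^2})$. The main term has modulus at least $e^{-C|\xi|R}$, so these errors are harmless.

On the new contour, Taylor's formula shows that $i\theta(s)-(s-r)^2/2t$ equals
$$i\theta-\tfrac t2\xi^2-\tfrac i2t^2\xi^2\xi'-\frac{x^2}{2t}-t\xi\xi'x+\tfrac i2\xi'x^2+O\Big(\frac{(|\xi|+|x|)^3}{|\xi|^2R}\Big).$$
The terms $-t\xi\xi'x$ and $\frac i2\xi'x^2$ change the Gaussian integral by a factor $1+O(|\xi|^{-2})$, and $|\xi|^{-2}=O(|\xi|/R)$. The remainder and $k_t$ change it by a factor $1+O(|\xi|/R)$. This proves (11) for $j=0$ on the disc. Cauchy's estimates give the derivatives.

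*Proof of (12).* Let $q=e^{i(\theta+\omega)}$. Restrict the radial integral to an interval of half-length about $\ell$ around $r$, with $q=-1$ at its endpoints. The error is negligible.

The comb is the limit of $1+2\operatorname{Re}\frac{\lambda q}{1-\lambda q}$ as $\lambda\uparrow1$. Move the contour to height $t\xi(r)$ and take this limit. On the vertical sides $|1-q|\ge c$, so they contribute negligibly. On the horizontal side, $|q|=e^{-(1+o(1))t\xi^2}\le\frac12$, and the kernel has $L^1$ norm $O(e^{t\xi^2/2})$. Now use $q/(1-q)=q+O(|q|^2)$.

*Proof of (13).* At $r_1$ we have $\xi^2\xi'=o(1)$. So (11) and (12) prove (13) when $t\xi^2\ge S$, for a large constant $S$. For $1\le t\xi^2\le S$, direct summation over the teeth and Poisson summation give
$$P_tn_\omega(r_1)=1+2\sum_{m\ge1}e^{-m^2t\xi^2/2}+o(1).$$
For $t\xi^2\le1$, the tooth $r_1$ alone contributes $(1+o(1))\sqrt{2\pi/(t\xi^2)}\ge2$.

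### Step 2: adjusting the weights

We now reweight the comb so that its KKT function is slightly negative at each trough.

Let $Q=e^{-\xi^2}$. Call a bounded radial function $F$ *slow* on an annulus if $|\nabla^jF|\le C_j\xi^{-j}Q$ there for every $j$. Each application of $P_t$ below shrinks the annulus of validity by $b/10$ at both ends, at negligible cost. All final estimates hold on $[r_c-6b,A+b]$.

Since $(\xi^2)'=O(1/\xi)$, (11) shows that $|E_2|$, $|E_1|^2$ and $e^{-2i\theta}E_1^2$ are slow. If $F$ is slow, then $PF$ is slow and $PF=F+o(Q)$. Repeated integration by parts in the radial direction also gives, for every fixed $N$,
$$P(Fe^{im\theta})=O\big((|m|\xi)^{-N}Q\big),\qquad m\in\mathbb Z\setminus\{0\},\tag{14}$$
after $F$ is smoothly cut off at the ends of its annulus.

Set
$$F=(2-A^{-10})|E_2|+P|E_1|^2,\qquad\eta=\sum_{j<N}\frac{(-\Delta)^jF}{j!}$$
on the annulus where this $F$ is slow, and set $\eta=0$ elsewhere. On that annulus $\eta=(3+o(1))Q>0$. Since $P_2=e^\Delta$, Taylor's formula for the semigroup gives $P_2\eta=F+O(\xi^{-2N}Q)$. As $\xi\ge cA^{1/5}$, we can fix $N$ so that the error is $O(A^{-20}Q)$.

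Let $\sigma=(1+\eta)n_\omega$. Then $c\le P\sigma\le C$ everywhere. Apply (12) to $n_\omega$, and apply (14) to the Fourier series of the comb in $\eta n_\omega$. Expanding the logarithm gives
$$\log P\sigma=2\operatorname{Re}(e^{i\omega}E_1)+P\eta-|E_1|^2-\operatorname{Re}(e^{2i\omega}E_1^2)+O(A^{-20}Q).\tag{15}$$
Apply $P$ and use (14) again:
$$g_\sigma:=P\log P\sigma=|E_2|\big(2+2\cos(\Theta+\omega)-A^{-10}\big)+O(A^{-20}Q).\tag{16}$$
Here $|E_2|=(1+o(1))Q$ and, by (10) and (11),
$$\Theta=\arg E_2=\theta+\tfrac{2\kappa}3p'(r-r_c)+\operatorname{Im}\epsilon_2,\qquad\Theta'=(1+o(1))\xi.\tag{17}$$
Call the radii where $\Theta+\omega\in\pi+2\pi\mathbb Z$ the *troughs*.

The terms after the first in (15) sum to at least $(1-o(1))Q$. Hence (11) gives
$$P_t\log P\sigma(r_1)\ge Q(r_1),\qquad0\le t\le1.\tag{18}$$

### Step 3: removing the optimizer near the origin

Define a radial cutoff $\chi$ by $\chi=0$ for $r\le r_c-4b$, by $\chi=1$ for $r\ge r_c-2b$, and by
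$$\chi=P_{\log A}\mathbf 1_{\{|x|>r_c-3b\}}$$
in between. It differs negligibly from this Gaussian average everywhere. Put
$$\tilde\nu=1+\chi u=\chi\nu+(1-\chi),\qquad\tilde g=P\log P\tilde\nu.$$
We need three facts.

**(i)** Within $b/2$ of $r_1$, $P_t\tilde\nu-1$ is negligible for $0<t\le1$. This holds because $\tilde\nu=1$ for $r<r_c-4b$.

**(ii)** For $r\le r_c$, $|\tilde g|=o(A^{-20}Q)$. Indeed, integrate (4) over $|z|>r_c-3b$ and use Lemma 4(a). For $t=1,2$ and $r\le r_c+b/2$, this gives $|P_t(\chi u)|\le e^{-t\zeta^2/2+o(\zeta^2)}$. Expanding the logarithm gives $|\tilde g|\le e^{-\zeta^2+o(\zeta^2)}$. Now use (10).

**(iii)** On $[r_c-5b/4,A]$, $\tilde g-g$ is negligible. Indeed, $\tilde\nu=\nu$ beyond $r_c-2b$. So $P\tilde\nu-f$ is $O(e^{-cb^2})$ on $[r_c-3b/2,A]$ and $O(e^{-cD^2})$ on $[A,A+b]$. By Lemma 1(b), the two logarithms differ negligibly on both intervals. Elsewhere both logarithms are $O((A+|x|)^2)$, and the Gaussian tail makes their contribution negligible.

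### Step 4: counting sign changes

By (13), (18) and (i), both
$$P_t(\sigma-\tilde\nu)\qquad\text{and}\qquad P_t(\log P\sigma-\log P\tilde\nu)$$
are positive at $r_1$ for $0<t\le1$. Both are also positive at all sufficiently large radii. The first at $t=1$ has the same sign as the second at $t=0$. Two applications of Sturm's theorem therefore show that, on $[r_1,\infty)$,
$$g_\sigma-\tilde g\ \text{ has no more sign changes than }\ \sigma-\tilde\nu.\tag{19}$$

The first initial datum is a measure. To justify that application, approximate it by continuous radial functions with the same sign pattern, spreading each sphere over a thin annulus. The mass at $r_1$ keeps the solution positive there for small $t$, uniformly in the approximation. Convergence is uniform for the remaining times, and strict sign alternations at $t=1$ persist.

By Lemma 4(c), choose radii $\rho_{j_0}$ and $\rho_{j_1}$ within distance $1$ of $r_c-b$ and $r_c+b$ respectively. Consider the gaps $(\rho_j,\rho_{j+1})$ with $j_0\le j<K$, and define:

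- $G_0$, the number of these gaps that contain a tooth;
- $G_2$, the number of these gaps that contain a trough;
- $T_0$, the number of teeth in $[r_1,\rho_{j_0}]$;
- $T_2$, the number of troughs in $[r_1,\rho_{j_0}]$.

On $[r_1,A]$, the positive part of $\sigma-\tilde\nu$ lies on the teeth. Beyond $\rho_{j_0}$, the negative part lies on the radii $\rho_j$. So this measure has at most $2(T_0+G_0)$ sign changes on $[r_1,\infty)$.

Call $\omega$ *good* if $1+\cos(\Theta(\rho_j)+\omega)\ge A^{-10}$ for every $j\ge j_0$. For good $\omega$, (1), (16), (ii) and (iii) show that $g_\sigma-\tilde g$ is

- negative at every trough in $[r_1,A]$;
- positive at $r_1$ and at every $\rho_j$ with $j\ge j_0$;
- positive somewhere between any two consecutive troughs in $[r_1,\rho_{j_0}]$.

It therefore has at least $2(T_2+G_2)$ sign changes. By (19),
$$G_2-G_0\le T_0-T_2\qquad\text{for good }\omega.\tag{20}$$

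### Step 5: averaging over the phase

Let $\omega$ be uniform. At both $r_1$ and $\rho_{j_0}$ we have $\Theta-\theta=o(1)$. So $T_0-T_2$ is bounded. Outside an event of probability $o(1)$, it equals $1$ if $\theta(\rho_{j_0})+\omega\in[0,\pi)$ modulo $2\pi$, and $0$ otherwise. Its mean is thus $\frac12+o(1)$.

The bad phases have probability $O(KA^{-5})$, and $|G_2-G_0|\le K=O(A^2)$. Hence (20) gives
$$\mathbb E(G_2-G_0)\le\tfrac12+o(1).\tag{21}$$

On the other hand, write $\Delta_j$ for the increment over the $j$th gap. Then
$$\mathbb E(G_2-G_0)=\sum_{j=j_0}^{K-1}\Big[\min\Big(1,\frac{\Delta_j\Theta}{2\pi}\Big)-\min\Big(1,\frac{\Delta_j\theta}{2\pi}\Big)\Big].$$

For $j<j_1$, Lemma 4(c) bounds the gap by $(2\pi+o(1))/\zeta$. Both increments are then less than $2\pi$, by (10) and (17). These terms telescope to $\kappa/(3\pi)+o(1)$.

For $j\ge j_1$, each term is at least $-|\Delta_j\operatorname{Im}\epsilon_2|/2\pi$, because $p'$ is increasing. By (11), their sum is at least
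$$-C\int\xi R^{-2}\,dr=-O(D^{1/3}/\ell)=-o(1).$$

Thus (21) forces $\kappa\le3\pi/2$, contrary to our choice of $\kappa$. ∎

Propositions 3 and 5 prove part 2 of the Theorem.

## 6. Counting the zeros

Take any sequence $A\to\infty$ and radii $r_0\in[A^{3/5},A-A^{3/5}]$. Put $D=A-r_0$ and $\zeta=\xi_*(r_0)$. By Proposition 3, Lemma 4 applies at every point within $D^{1/2}$ of the sphere of radius $r_0$. Lemma 4(c) gives the second assertion of part 1.

Consider the subharmonic functions
$$v_A(z)=1+\zeta^{-2}\log\big|g((r_0+\zeta z)e_1)\big|,\qquad|\operatorname{Im}z|<2.$$
By Lemma 4(b), $v_A\le|\operatorname{Im}z|+o(1)$ locally uniformly.

**Lemma 6.** $v_A\to|\operatorname{Im}z|$ in $L^1_{\rm loc}$ of the strip.

*Proof.* We use the compactness theorem for subharmonic functions [14, Theorem 4.1.9]. Along a subsequence, either $v_A\to-\infty$ locally uniformly, or $v_A\to V$ in $L^1_{\rm loc}$ with $V$ subharmonic. In the latter case,
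$$\limsup\,\sup_S(v_A-\phi)\le\sup_S(V-\phi)$$
for every compact $S$ and continuous $\phi$.

The Riesz measure $\Delta v_A/2\pi$ is $\zeta^{-2}$ times the zero-counting measure. Each interior radius is a zero of order at least two. By Lemma 4(c), $\Delta V/2\pi$ therefore dominates $dx/\pi$ on the real axis. That is exactly the Riesz measure of $|\operatorname{Im}z|$. Hence $V-|\operatorname{Im}z|$ is subharmonic and nonpositive. It is either identically zero or everywhere negative.

So if the lemma fails, then along a subsequence and for some $c>0$,
$$v_A(z)\le|\operatorname{Im}z|-c\qquad\text{for }|\operatorname{Re}z|\le1,\ |\operatorname{Im}z|\le\tfrac32.\tag{22}$$
We show that (22) contradicts Proposition 5. Constants may now depend on this $c$.

*Step 1: running the heat flow backward.* Let $L_s=P_s\log f$ and $r_0\le|x|\le r_0+1$. For $0<t<1$, Gaussian integration gives
$$L_{1-t}(x)=\int\varphi_t(y)\,g(x+iy)\,dy.$$
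Since $g$ is entire and radial, $g(x+iy)=g(ze_1)$ where $z^2=(x+iy)\cdot(x+iy)$. For $|y|\le2\zeta$, we may take $z=|x|+i\,x\cdot y/|x|+o(\zeta)$. Split the integral into three regions.

- On $|y|\le1.4\zeta$, use (22) and $\int\varphi_t(y)e^{\zeta|y|}dy\le C\zeta^de^{t\zeta^2/2}$.
- On $1.4\zeta\le|y|\le2\zeta$, use Lemma 4(b) and $\zeta|y|-|y|^2/2t\le t\zeta^2/2-0.08\,\zeta^2/t$.
- On $|y|\ge2\zeta$, use Lemma 4(b) and
$$\int_{|y|\ge2\zeta}\varphi_t(y)e^{|y|^2/2}dy\le C(1-t)^{-d/2}e^{-(1-t)\zeta^2}.$$

Together these give, for some $c_1>0$,
$$|L_{1-t}(x)|\le(1-t)^{-d/2}\exp\big(-\zeta^2+t\zeta^2/2-c_1\zeta^2\big).\tag{23}$$
Proposition 3 also gives directly
$$|L_{1-t}(x)|\le e^{-\zeta^2/2+o(\zeta^2)}.\tag{24}$$

*Step 2: propagating smallness into the ball.* Let $\chi\ge0$ be a smooth cutoff with bounded derivatives, equal to $1$ on $B_{r_0}$ and supported in $B_{r_0+1}$. Put $\Phi(t)=\int\chi\,u_tL_{1-t}\,dx$. By (1) and integration by parts,
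$$\Phi(0+)=-\int\chi g\,dx\le0,\qquad\Phi(1)\ge c\int_{B_{r_0}}h^2,$$
$$\Phi'(t)=-\int L_{1-t}\big(\nabla\chi\cdot\nabla u_t+\tfrac12u_t\Delta\chi\big)\,dx.$$

On the annulus $r_0\le|x|\le r_0+1$, the $L^1$ norm of $|u_t|+|\nabla u_t|$ is at most
$$t^{-1/2}e^{-t\zeta^2/2+o(\zeta^2)}.$$
For $t\le2\gamma$, this follows from Lemma 1(a). For larger $t$, it follows from Lemma 4(a) and $\nabla u_t=\nabla P_\gamma u_{t-\gamma}$.

Use (23) when $1-t\ge e^{-c_1\zeta^2/d}$, and use (24) on the remaining short time interval. Integrating $\Phi'$ gives, for some $c_2>0$,
$$\int_{B_{r_0}}h^2\le e^{-(1+c_2)\zeta^2}.$$
On unit balls contained in $B_{r_0}$, apply the Gagliardo–Nirenberg inequality
$$\|h\|_\infty\le C\|h\|_{L^2}^{1-d/(2N)}\|h\|_{H^N}^{d/(2N)}.$$
With Lemma 1(a) and a large fixed $N$, this yields $\sup_{B_{r_0}}|h|\le e^{-(1+c_2/2)\zeta^2/2}$. This contradicts Proposition 5. ∎

**Completion of the proof of the Theorem.** By Lemma 6, the Riesz measures of $v_A$ converge to $dx/\pi$ on the real axis. So $g$ has at most $(1+o(1))\zeta^2/\pi$ zeros in $[r_0,r_0+\zeta]$, counted with multiplicity. Each radius accounts for at least two of them. Lemma 4(c) gives the matching lower bound on the number of radii. Since the sequence was arbitrary, part 1 holds uniformly.

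Tiling $[A^{3/5},A-A^{3/5}]$ by such intervals shows that it contains
$$(1+o(1))\frac1{2\pi}\int_0^A\xi_*(r)\,dr$$
radii. It remains to bound the two end zones.

By Lemma 1(c), there are $O(A^{6/5})$ radii above $A-A^{3/5}$.

For the inner zone, apply Lemma 6 with $r_0=A^{3/5}$. It gives a complex point $z_0=r_0+O(A^{1/3})$ with $|g(z_0e_1)|\ge e^{-CA^{2/3}}$. Jensen's formula on the disc of radius $4A^{3/5}$ about $z_0$, together with (5), bounds the number of radii below $A^{3/5}$ by $O(A^{6/5})$.

Both counts are $o(A^{4/3})$. This proves the asymptotic formula for $K_d(A)$. The same tiling on subintervals gives the limiting distribution of the radii. ∎
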